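# Short Proofs for Persuading Stable Matching

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal who knows the state of the world can signal it to the agents in a matching market, so that a matching she likes becomes stable. Shaki, Gan, and Kraus (2025) classified the complexity of finding her best policy. The problem is tractable with few agent types. With few worlds and non-degenerate values, it is tractable for public signals and NP-hard for private signals. We give short, self-contained proofs of this classification at full strength. Each algorithm solves one linear program over an explicit list of signals, and both hardness results come from one four-agent gadget. The proofs also improve the running time for $d$ worlds from $n^{O(d^2)}$ to $n^{O(d)}$, and show that private persuasion with two worlds is NP-hard to approximate within $n^{1-\epsilon}$.

## 1 Introduction

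In Bayesian persuasion (Kamenica and Gentzkow, 2011), an informed principal influences other agents by choosing what to disclose. In stable matching (Gale and Shapley, 1962), two groups of $n$ agents are paired so that no two agents would rather be with each other. Shaki, Gan, and Kraus (2025), henceforth SGK, combined the two models. The principal announces a matching along with signals about an unknown world $\omega\in\Omega$, and the matching must be stable under the resulting beliefs. Their main result is the following classification, whose terms are defined in Sections 2 and 4.1.

**Theorem 1.1 (SGK).**

- **(a)** With a constant number of agent types, optimal public and private policies can be computed in time $\mathrm{poly}(|\Omega|,\log n)$.
- **(b)** With constant $|\Omega|$, an optimal public policy for a non-degenerate instance can be computed in polynomial time.
- **(c)** Computing an optimal private policy is NP-hard, even for non-degenerate instances with $|\Omega|=2$. The hard instances have positive measure.
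- **(d)** With unrestricted $|\Omega|$, computing an optimal public policy is NP-hard even for non-degenerate instances.

We prove all four parts without using any result of SGK. Table 1 locates the proofs.

| | Constant types | Constant worlds, non-degenerate | Arbitrary worlds, non-degenerate |
|---|---|---|---|
| *public* | P (Thm. 3.1) | P (Thm. 4.3) | NP-hard (Thm. 5.3) |
| *private* | P (Thm. 3.1) | NP-hard (Thm. 5.2) | NP-hard (Thm. 5.2) |

*Table 1: The classification. The remaining entry in SGK's table, hardness with one world and arbitrary ties, is quoted there from Iwama et al. (1999) and is not needed here.*

### 1.1 Challenges and Contributions

An algorithm has to cope with exponentially many matchings and with the ties that signals can create. A hardness proof has to work without exact ties in the input, since these vanish under perturbation. We handle these obstacles as follows.

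- **Few types.** One rounding argument treats public and private signals together. It replaces SGK's revelation principle, prototype optimization, and separate private-signal theorem.

- **Few worlds.** SGK perturb posteriors into full-dimensional cells and bound the number of signals. They then enumerate tuples of cells and the vertices of a policy polytope for each tuple. We instead split each posterior into vertices of the arrangement of indifference hyperplanes. Non-degeneracy is then needed only to count the ties at one belief.

- **Hardness.** SGK prove (c) through three successive reductions, passing through two restricted matching problems with ties. We reduce directly from Independent Set. A pair of agents is told the world exactly when its vertex is selected. The upper bound on the principal's utility holds whatever the agents believe, so it needs no analysis of posteriors. The same gadget proves (d).

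### 1.2 Related Work

The closest work is SGK, which contains the only earlier proof of Theorem 1.1 that we know. Their non-degeneracy condition extends one of Xu (2020). Section 3 streamlines their argument and keeps two of their ideas: vertices of transportation polytopes, and a representative for each subtype. Our gadget builds on the phenomenon in their Example 1, where a matching is stable in both worlds but unstable at the prior.

Restricting posteriors to extreme points is a known technique (Lipnowski and Mathevet, 2017). Section 4 applies it in the way Bacchiocchi et al. (2022) do for ad auctions with few states. Trying all tie-breakings is also standard; see Manlove et al. (2002) and Marx and Schlotter (2010). Reductions with a matching gadget for each vertex and a potential blocking pair for each edge appear in work on stable marriage with ties, for example Halldórsson et al. (2007). Our reduction follows that pattern, with disclosure playing the role of ties.

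## 2 Preliminaries

The two sides $A$ and $B$ have $n$ agents each. A matching $M$ is a bijection between them, and $M(x)$ denotes the partner of $x$. There are $d=|\Omega|$ worlds, with prior $\mu$. In world $\omega$, agent $x$ has value $v_x(y\mid\omega)$ for partner $y$, and the principal receives
$$u(M\mid\omega)=\sum_{(a,b)\in M}u(a,b\mid\omega).$$
For a belief $p\in\Delta(\Omega)$, we write $v_x(y\mid p)$ and $u(M\mid p)$ for the expectations. Input numbers are rational, and our running times suppress polynomial factors in their bit length.

**Policies.** A policy is a joint distribution of $(\omega,g,M)$ in which $\omega$ has law $\mu$. Agent $x$ observes $M$ and her component $g_x$ of the signal $g$, and forms the posterior $p_x=\mathbb P(\cdot\mid g_x,M)$. A *public* policy gives everyone the same signal. A *private* policy has no such restriction.

A pair $(a,b)$ *blocks* $M$ if
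$$v_a(b\mid p_a)>v_a(M(a)\mid p_a)\quad\text{and}\quad v_b(a\mid p_b)>v_b(M(b)\mid p_b).$$
A matching with no blocking pair is *stable*. Throughout, "prefers" means strictly prefers. A policy is stable if its matching is stable almost surely. It is *optimal* if it maximizes $\mathbb E\,u(M\mid\omega)$ among stable policies of its kind.

We take signal sets to be finite. This loses nothing, because signals that induce the same weak order (or the same profile of orders, in the public case) can be pooled without changing anyone's preferences.

**Known results.** Besides polynomial-time linear programming, we use three facts.

- **(F1)** For strict, complete preferences, a stable matching exists (Gale and Shapley, 1962). Given weights on pairs, one of maximum weight can be found in polynomial time (Vande Vate, 1989).
- **(F2)** The polytope of nonnegative matrices with prescribed integer row and column sums has integer vertices (Schrijver, 1986, Chapter 19).
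- **(F3)** The maximum size $\alpha(H)$ of an independent set in a $k$-vertex graph $H$ is NP-hard to compute (Karp, 1972). It is also NP-hard to approximate within $k^{1-\epsilon}$, for every fixed $\epsilon>0$ (Zuckerman, 2007).

## 3 Small Number of Agent Types

Suppose that each side is divided into at most $T$ types, with sizes given in binary. Values and utilities depend only on types, and we write them as $v_s(t\mid\omega)$ and $u(s,t\mid\omega)$.

### 3.1 Tables and Reports

The *table* of a matching counts its pairs of each combination of types. All tables lie in the polytope of nonnegative matrices whose row and column sums are the type sizes. A vertex of this polytope is the unique point in it with that support. Hence there are at most $2^{T^2}$ vertices, and for constant $T$ they can be listed in time $\mathrm{poly}(\log n)$. By (F2), each vertex $Y$ is the table of a matching. Fix one such matching $M_Y$ by cutting the types into consecutive blocks.

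An agent of type $s$ with a partner of type $t$ has *subtype* $(s,t)$. A *report* $R$ consists of a vertex $Y$ and, for each subtype $r=(s,t)$ occurring in $M_Y$, a set $D_r$ of types on the side opposite to $s$. The set $D_r$ lists the types that these agents are allowed to prefer to their partners. We require that
$$\text{no subtypes } r=(s,t),\ r'=(s',t')\text{ have both } s'\in D_r\text{ and } s\in D_{r'}. \tag{1}$$
There are at most $2^{T^2+2T^3}$ reports. The *view* $o_r(R)$ of subtype $r$ is $R$ itself in the public case and $(Y,D_r)$ in the private case.

### 3.2 Efficient Algorithm for Small $T$

Consider the following linear program (LP), whose variables $z(\omega,R)\ge0$ describe a joint distribution of world and report. Maximize
$$\sum_{\omega,R}z(\omega,R)\,u(M_Y\mid\omega),$$
where $Y$ is the vertex in $R$, subject to $\sum_R z(\omega,R)=\mu(\omega)$ for every $\omega$ and
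$$\sum_{\omega}\ \sum_{R:\,o_r(R)=o}z(\omega,R)\,\bigl(v_s(t\mid\omega)-v_s(s'\mid\omega)\bigr)\ge0. \tag{2}$$
Constraint (2) is imposed for every subtype $r=(s,t)$, every view $o$ of $r$, and every type $s'$ opposite to $s$ that is outside the set $D_r$ specified by $o$.

**Theorem 3.1.** *In both the public and the private case, this LP yields an optimal policy. For constant $T$, it can be built and solved in time $\mathrm{poly}(|\Omega|,\log n)$.*

*Proof.* For constant $T$, the LP has $O(|\Omega|)$ variables and constraints, which gives the running time.

Given a feasible $z$, draw $(\omega,R)$ from $z$, announce $M_Y$, and send each agent the view of her subtype. By (2), an agent of subtype $r$ prefers only types in $D_r$ to her partner. By (1), no pair blocks. This is a stable policy whose utility is the objective value of $z$.

Conversely, take any stable policy $(\omega,g,M)$. For each matching, fix a representative agent of each subtype that occurs in it, and write its table as a convex combination of vertices. Draw a vertex $Y$ from the combination for $M$, independently of $(\omega,g)$ given $M$. Utility is linear in the table, so replacing $M$ by $M_Y$ preserves expected utility.

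Since tables are nonnegative, every subtype $r$ of $M_Y$ also occurs in $M$. Let $D_r$ be the set of types that its representative prefers to her partner under the original policy. Condition (1) holds, since otherwise two representatives would block $M$. We have therefore obtained a random report $R$. Let $z$ be the law of $(\omega,R)$.

To check (2), condition on $M$, $Y$, and the signal received by the representative of $r$. These data determine $o_r(R)$; in the public case, this is because all representatives receive the same signal. The conditional law of $\omega$ is the representative's posterior, since $Y$ adds no information given $M$. Thus $v_s(t\mid\omega)-v_s(s'\mid\omega)$ has nonnegative conditional expectation whenever $s'\notin D_r$. Averaging over the data that give view $o$ proves (2). ∎

## 4 Small Number of Worlds

We return to the model without types and consider public policies.

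### 4.1 Non-degeneracy

**Definition 4.1 (SGK).** Let each agent $x$ list the opposite side in some order. For each two consecutive entries $y,y'$, form the vector
$$\bigl(v_x(y\mid\omega)-v_x(y'\mid\omega)\bigr)_{\omega\in\Omega}.$$
The instance is *non-degenerate* if, for every choice of lists, any $d$ of these $2n(n-1)$ vectors, counted with multiplicity, are linearly independent.

The next lemma constructs non-degenerate instances deterministically. It is used only for the hardness results.

**Lemma 4.2.** *Suppose that all values are integers. Number the worlds $1,\dots,d$, and label the ordered pairs $(x,y)$ of agents on opposite sides by $j=1,\dots,2n^2$. Adding $10^{-j\omega}$ to $v_x(y\mid\omega)$, where $j$ is the label of $(x,y)$, gives a non-degenerate instance.*

*Proof.* Let $w_j=(v_x(y\mid\omega)+\xi^{j\omega})_\omega$, where $\xi=1/10$. Any $d$ consecutive differences correspond to $d$ edges forming disjoint paths on the labels. Root each path at its smallest label, and let $r(j)$ be the root of the path containing $j$. The differences have the same span as the vectors $w_j-w_{r(j)}$, where $j$ ranges over the $d$ non-root labels $j_1<\dots<j_d$.

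Use the latter vectors as the rows of a matrix. Its $(i,\omega)$ entry is a monic integer polynomial in $\xi$ of degree $j_i\omega$. By the rearrangement inequality, the diagonal product has strictly larger degree than every other term of the determinant. The determinant is therefore a monic integer polynomial. All rational roots of such a polynomial are integers, so it is nonzero at $1/10$. ∎

The perturbation changes each value by at most $1/10$ and has polynomial bit length.

### 4.2 Efficient Algorithm for Small $\Omega$

Consider the at most $n^3+d$ equations
$$q(\omega)=0\qquad\text{and}\qquad v_x(y\mid q)=v_x(y'\mid q).$$
Let $Q$ be the set of beliefs that are the unique solution of $\sum_\omega q(\omega)=1$ together with some $d-1$ of these equations. Then $|Q|\le(n^3+d)^{d-1}$.

**Algorithm 1.**

1. List $Q$.
2. For each $q\in Q$, try every way of breaking the ties in the agents' preferences at $q$. For each one, use (F1) with weights $u(a,b\mid q)$. Let $M_q$ be the best matching found.
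3. Maximize $\sum_{q\in Q}\lambda_q\,u(M_q\mid q)$ subject to $\lambda\ge0$ and $\sum_{q\in Q}\lambda_q\,q=\mu$.
4. Output the policy $\mathbb P(\omega,q,M_q)=\lambda_q\,q(\omega)$, with public signal $q$.

**Theorem 4.3.** *Algorithm 1 computes an optimal public policy. On non-degenerate instances, it runs in time $(nd)^{O(d)}$.*

*Proof.* A matching is stable at $q$ if and only if it is stable for some tie-breaking. Indeed, a pair that blocks at $q$ blocks under every tie-breaking. Conversely, ranking each agent's partner first within its tie creates no blocking pair. So $M_q$ is a best matching among those stable at $q$. The signal $q$ in Step 4 induces posterior $q$. Hence every feasible $\lambda$ gives a stable policy whose utility is its objective value.

Now take any stable public policy, and an outcome with posterior $p$ and matching $M$. Let $C$ be the polytope of beliefs that satisfy every weak comparison $v_x(y\mid\cdot)\ge v_x(y'\mid\cdot)$ that holds at $p$. These comparisons certify the stability of $M$, so $M$ is stable throughout $C$. The vertices of $C$ belong to $Q$. Writing $p=\sum_q\beta_q\,q$ as a convex combination of them gives
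$$u(M\mid p)=\sum_q\beta_q\,u(M\mid q)\le\sum_q\beta_q\,u(M_q\mid q).$$
Average over the outcomes of the policy. Since $\mathbb E\,p=\mu$, the weights $\lambda_q=\mathbb E\,\beta_q$ are feasible in Step 3, and their objective value is at least the policy's utility. This proves optimality.

It remains to count the tie-breakings. Sort every agent's list by value at $q$. Each tie between consecutive entries gives a difference vector orthogonal to $q\ne0$. By non-degeneracy, there are at most $d-1$ such vectors in total. The sizes $k_1,k_2,\dots$ of all the indifference classes therefore satisfy $\sum_i(k_i-1)\le d-1$. In particular $k_i\le d$, and the number of tie-breakings is
$$\prod_i k_i!\le\prod_i d^{\,k_i-1}\le d^{\,d-1}.$$
Together with the bound on $|Q|$, this gives the running time. ∎

## 5 Private Signals and Hardness

### 5.1 The Gadget

Let $H$ be a graph on $\{1,\dots,k\}$. For each vertex $i$, create agents $a_i,a_i'\in A$ and $b_i,b_i'\in B$, so that $n=2k$. Table 2 gives their values in terms of a real parameter $\theta$.

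| Agent | Values |
|---|---|
| $a_i$ | $3+3\theta$ for $b_i$;  $2$ for each $b_j$ with $j$ adjacent to $i$;  $1$ for $b_i'$ |
| $b_i$ | $3-3\theta$ for $a_i$;  $2$ for each $a_j$ with $j$ adjacent to $i$;  $1$ for $a_i'$ |
| $a_i'$ | $2$ for $b_i$;  $1$ for $b_i'$ |
| $b_i'$ | $2$ for $a_i'$;  $1$ for $a_i$ |

*Table 2: The agents' values. Every unlisted value is $0$.*

In every world, the principal gets $1$ for each pair $(a_i,b_i')$ and $0$ for any other pair. Her utility for $M$ is thus the size of
$$I(M)=\{i:M(a_i)=b_i'\}.$$
For a set $I$ of vertices, let $M_I$ contain $(a_i,b_i')$ and $(a_i',b_i)$ for $i\in I$, and $(a_i,b_i)$ and $(a_i',b_i')$ for $i\notin I$. Note that $I(M_I)=I$.

At $\theta=0$, the agents $a_i$ and $b_i$ are each other's favorites, while at $\theta=\pm1$ one of them loses interest. The principal can therefore choose, vertex by vertex, whether to keep them together.

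**Lemma 5.1.** *Suppose that each agent $x$ has values differing by less than $1/2$ from those in Table 2, evaluated at her own parameter $\theta_x$.*

1. *If $M$ is stable, then $I(M)$ is independent.*
2. *Let $I$ be independent. If $\theta_{a_i}=\theta_{b_i}\in\{-1,1\}$ for $i\in I$, and $\theta_{a_i}=\theta_{b_i}=0$ for $i\notin I$, then $M_I$ is stable.*

*Proof.* Every comparison below is between table entries that differ by at least $1$, so the errors do not affect it.

(1) Let $i\in I(M)$. Agent $b_i'$ prefers $a_i'$ to her partner $a_i$. Agent $a_i'$ prefers $b_i'$ to everyone else except $b_i$. Stability therefore forces $M(a_i')=b_i$. If $i,j\in I(M)$ were adjacent, then $a_i$ would prefer $b_j$ to her partner $b_i'$, and $b_j$ would prefer $a_i$ to her partner $a_j'$. They would block $M$.

(2) We check each agent of $A$. For $i\notin I$, both $a_i$ and $b_i$ have their favorite partners, so neither is in a blocking pair. Neither is $a_i'$, who prefers only $b_i$ to her partner.

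For $i\in I$, agent $a_i'$ has her favorite partner. Agent $a_i$ prefers to $b_i'$ only the agents $b_j$ with $j$ adjacent to $i$ and, when the common parameter is $1$, the agent $b_i$. Each such $j$ lies outside $I$, so $b_j$ does not block. When the parameter is $1$, agent $b_i$ values $a_i$ at $0$ and her partner $a_i'$ at $1$, so she does not block either. ∎

### 5.2 Private Persuasion with Two Worlds

**Theorem 5.2.** *Computing an optimal private policy is NP-hard for non-degenerate instances with two worlds. So is approximating the optimal utility within $n^{1-\epsilon}$, for any fixed $\epsilon>0$. Moreover, each graph $H$ gives a full-dimensional box of two-world instances whose optimal utilities all round to $\alpha(H)$.*

*Proof.* Let $\Omega=\{-1,1\}$, with the uniform prior, and use Table 2 with $\theta=\omega$. The box consists of all instances obtained by changing:

- each agent's value in each world by at most $1/5$;
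- the probability $\mu(1)$ by at most $1/30$;
- each utility $u(a,b\mid\omega)$ by at most $1/(5n)$.

Throughout the box, $u(M\mid\omega)$ is within $1/5$ of $|I(M)|$.

Whatever an agent believes, her expected values are within $1/5$ of Table 2, evaluated at her posterior mean of $\omega$. By Lemma 5.1(1), every stable policy has utility at most $\alpha(H)+1/5$.

For the lower bound, let $I$ be a maximum independent set. Always announce $M_I$, reveal $\omega$ to $a_i$ and $b_i$ for $i\in I$, and tell the others nothing. The informed agents' values are within $1/5$ of the table at $\theta=\omega$. The others keep the prior, under which $|\mathbb E\,\omega|\le1/15$. Their values are within $1/5+3/15<1/2$ of the table at $\theta=0$. By Lemma 5.1(2), the policy is stable, and its utility is at least $\alpha(H)-1/5$. This proves the claim about the box.

Finally, apply Lemma 4.2 to the center of the box. In polynomial time, this produces a non-degenerate instance in the box with the prior and utilities unchanged. Its optimal utility is exactly $\alpha(H)$, and any matching $M$ used by an optimal policy gives a maximum independent set $I(M)$. Since $n=2k$, both hardness claims follow from (F3). ∎

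### 5.3 Public Persuasion with Many Worlds

With more worlds, a public signal can inform some gadgets and leave the others uninformed.

**Theorem 5.3.** *Computing an optimal public policy is NP-hard for non-degenerate instances with $|\Omega|=n$. So is approximating the optimal utility within $n^{1-\epsilon}$, for any fixed $\epsilon>0$.*

*Proof.* Let $\Omega=\{1,\dots,k\}\times\{-1,1\}$, with the uniform prior. In world $(\ell,\tau)$, the agents of vertex $i$ use Table 2 with $\theta=k\tau$ if $i=\ell$, and with $\theta=0$ otherwise. Perturb the values as in Lemma 4.2. The table is affine in $\theta$, so Lemma 5.1(1) applies at every posterior. Hence the optimal utility is at most $\alpha(H)$.

Let $I$ be a maximum independent set. Always announce $M_I$, together with a public sign $g$. This sign equals $\tau$ if $\ell\in I$, and is an independent fair coin otherwise. Then $g$ is independent of $\ell$. The posterior mean of the parameter of vertex $i$ is therefore
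$$\mathbb E\bigl[k\tau\,\mathbf 1_{\ell=i}\bigm| g\bigr]=\mathbb E[\tau\mid \ell=i,\,g]=\begin{cases}g,& i\in I,\\ 0,& i\notin I.\end{cases}$$
By Lemma 5.1(2), the policy is stable. The optimal utility is thus $\alpha(H)$, and we conclude as in Theorem 5.2. ∎

Theorems 3.1, 4.3, 5.2, and 5.3 prove parts (a), (b), (c), and (d) of Theorem 1.1, respectively.

## 6 Conclusion

The proofs explain why public and private signals differ when there are few worlds. In a non-degenerate instance, a common posterior creates at most $d-1$ ties, so public signaling leaves few discrete choices. Private signaling lets the principal decide separately, for each of many pairs, whether to reveal the world, and these decisions can encode an independent set. A natural next question is whether the exponent of $n$ in Theorem 4.3 can be made independent of $d$.
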